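\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{plu}{Pl\"unnecke's inequality}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}

\title{Few products, small additive energy:\\ a proof by cutting into intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Olmezov, Semchankau and Shkredov proved that a set $A$ of $n$ real numbers with $|AA|\le Mn$ has additive energy at most $M^{7/3}n^{22/9}$, up to logarithms. We give a short counting proof that uses no incidence theorem, no eigenvalues and no higher energies. It gives the stronger bounds $O(M^{20/9}n^{22/9})$ and, for small $M$, $O(M^{16/5}n^{12/5})$.
\end{abstract}

\section{Introduction}

Throughout, $A\subset\R$ is a finite set with $|A|=n\ge1$ and $|AA|\le Mn$, so that $M\ge1$. Its additive energy is
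\[
\E(A)=\#\{(a,b,c,d)\in A^4: a+d=b+c\}.
\]
All implied constants are absolute. The main theorem of Olmezov, Semchankau and Shkredov \cite[Theorems 2 and 9]{OSS} is the following.

\begin{thmA}
$\E(A)\ll M^{7/3}n^{22/9}(\log 2n)^{O(1)}$.
\end{thmA}

We prove a stronger statement.

\begin{theorem}\label{main}
We have
\begin{align}
\E(A)&\ll M^{16/5}n^{12/5},\label{new}\\
\E(A)&\ll Mn^{5/2}.\label{old}
\end{align}
Consequently
\begin{equation}\label{mean}
\E(A)\ll \bigl(M^{16/5}n^{12/5}\bigr)^{5/9}\bigl(Mn^{5/2}\bigr)^{4/9}=M^{20/9}n^{22/9}.
\end{equation}
\end{theorem}

Since $20/9<7/3$, this contains Theorem A for every $M$, and it removes the logarithms. The new results are \eqref{new}, \eqref{mean} and their proof. The bound \eqref{old} is classical; we reprove it in a few lines along the way.

\paragraph{Previous results.}
Elekes's use of the Szemer\'edi--Trotter theorem \cite{El} gives \eqref{old}. With the eigenvalue method, the exponent $5/2$ was lowered to $32/13$ by Shkredov \cite{Sh}, to $49/20$ by Murphy, Rudnev, Shkredov and Shteinikov \cite{MRSS}, and to $22/9$ in \cite{OSS}. Bloom \cite{Bl} refined Shkredov's bound to the exponent $123/50+\varepsilon$, with a smaller power of $M$ than in Theorem A. At the other extreme, Mudgal \cite{Mu} deduced $\E(A)\ll M^Cn^2$ for some absolute constant $C$ from two deep results, the subspace theorem and the weak polynomial Freiman--Ruzsa theorem. To recover Theorem A by interpolating this with \eqref{old}, one would need $C\le13$.

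\paragraph{What is simpler.}
The proof in \cite{OSS} combines an eigenvalue inequality, two third-energy estimates from the Szemer\'edi--Trotter theorem, a probabilistic covering lemma, the Pl\"unnecke--Ruzsa inequality, the norm property of energies, and dyadic pigeonholing. Rudnev and Stevens \cite{RS} removed the eigenvalue method from related sumset estimates, but remarked that they knew no way to do so for this energy problem. Olmezov \cite{Ol21} found elementary proofs of the operator inequalities, and Bloom \cite{Bl} argues in a related way. Those arguments still take third-energy estimates as their input.

The proof below needs neither the operator inequalities, in any form, nor the estimates fed into them. It uses Cauchy--Schwarz, averaging, and the convexity of one explicit curve. The only result quoted is the following textbook fact; see \cite{Pe} for a short proof.

\begin{plu}
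If $A$ is a finite nonempty subset of an abelian group and $|AA|\le M|A|$, then there is a nonempty $X\subseteq A$ with $|AAX|\le M^2|X|$.
\end{plu}

\paragraph{The idea.}
Suppose that $M$ is bounded, and cut $A$ into about $K$ blocks of consecutive elements. Two applications of Cauchy--Schwarz, each costing a factor $K$, reduce us to solutions of $a+d=b+c$ that lie in one block and for which $e=bc/d$ is very close to $a$. Given $a$, there are only about $n/K^2$ choices of $e$, which repays the whole cost. Given $a$ and $e$, the point $(\log b,\log c)$ lies on a convex curve, which leaves about $(n/K)^{2/3}$ choices. Hence $\E(A)\ll Kn^2+n^2(n/K)^{2/3}$, and we take $K\approx n^{2/5}$.

\paragraph{Credit.}
Lemma \ref{chain} is the ``lucky pairs'' argument of Garaev \cite{Ga} and Solymosi--Tardos \cite{ST}. It was applied to highly convex sequences by Olmezov \cite{Ol20}, iterated for longer sums by Bradshaw, Hanson and Rudnev \cite{BHR}, and used recently for triple sums in \cite{CDW}. The averaging in Lemma \ref{ratios} is in the spirit of Solymosi \cite{So}. Lemma \ref{curve} is Jarn\'ik's argument \cite{Ja}. The injection in Step 3 is a form of the squeezing argument of \cite{RSSS,BHR}.

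\section{Cutting into intervals}

A \emph{partition} means a partition of $(0,\infty)$ into finitely many intervals. The common refinement of partitions into $k$ and $l$ intervals has at most $k+l$ intervals. An \emph{even $K$-cut} of a finite set $Z\subset(0,\infty)$ is a partition into at most $K$ intervals, each containing at most $\lceil |Z|/K\rceil$ points of $Z$. Each point of $Z$ then shares its interval with at most $|Z|/K$ others.

Partitions of the two axes divide $(0,\infty)^2$ into rectangular \emph{cells}. A \emph{close pair} is an unordered pair of distinct points in the same cell. A \emph{chain} is a finite set of points that can be listed so that each coordinate is monotone.

\begin{lemma}\label{chain}
Let the axes be partitioned into at most $k$ and $l$ intervals. If a chain $C$ contains $p$ close pairs, then $|C|^2\le(k+l)(|C|+2p)$.
\end{lemma}

\begin{proof}
Walking along $C$, we change cell at most $(k-1)+(l-1)$ times, so $C$ meets fewer than $k+l$ cells. If these cells contain $m_1,m_2,\dots$ points of $C$, then $\sum m_j=|C|$ and $\sum m_j^2=|C|+2p$. Apply Cauchy--Schwarz.
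\end{proof}

\begin{lemma}\label{ratios}
Let $B,X\subset(0,\infty)$ be finite and nonempty, and let $K\ge1$ be an integer. There is a partition into at most $K$ intervals such that the ratios $b'/b$, where $b<b'$ are elements of $B$ in a common interval, take at most $4|BX|^2/(K|X|)$ values in total.
\end{lemma}

\begin{proof}
Put $Y=BX$ and $\phi(t)=\sum_{x\in X}|Y\cap(0,tx]|$. This function is nondecreasing, with values in $[0,|X||Y|]$. Divide that range into $K$ intervals of equal length and take their preimages. If $b<b'$ are elements of $B$ in the same preimage, then
\[
\sum_{x\in X}|Y\cap(bx,b'x]|=\phi(b')-\phi(b)\le |X||Y|/K.
\]
So for at least half of the $x\in X$, the pair $(y,y')=(bx,b'x)\in Y\times Y$ satisfies
\[
y<y'\quad\text{and}\quad |Y\cap(y,y']|\le 2|Y|/K.
\]
At most $2|Y|^2/K$ pairs in $Y\times Y$ have this property, and each of our ratios equals $y'/y$ for at least $|X|/2$ of them.
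\end{proof}

\begin{lemma}\label{curve}
Let $B\subset(0,\infty)$ be finite and nonempty, and let $0<a<e$. The curve
\begin{equation}\label{hyp}
c=\frac{e(b-a)}{b-e},\qquad b>e,
\end{equation}
contains $O(\kappa^{2/3})$ points $(b,c)\in B\times B$, where $\kappa=|BB|^2/|B|$.
\end{lemma}

\begin{proof}
On the curve,
\[
\frac{d\log c}{d\log b}=-\frac{e-a}{(1-a/b)(b-e)}
\]
is negative and strictly increasing. So the points $(b_j,c_j)$, listed with $b_j$ increasing, form a chain, and in logarithmic coordinates the chords joining consecutive points have distinct slopes. In particular, the pairs $(b_{j+1}/b_j,\,c_j/c_{j+1})$ are distinct.

Partition both axes into at most $k$ intervals by Lemma \ref{ratios} with $X=B$. At most $2k-2$ steps along the chain change cell. The other steps have distinct pairs of ratios, so there are at most $(4\kappa/k)^2$ of them. Take $k=\lceil\kappa^{2/3}\rceil$.
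\end{proof}

\section{Proof of Theorem \ref{main}}

We assume that $A\subset(0,\infty)$ and deal with signs at the end. Let $K$ be a positive integer. Both estimates below have the form $\E(A)\ll Kn^2+\cdots$. As $\E(A)\le n^3$, they are trivial for $K>n$, so we assume $K\le n$.

\subsection*{Step 1. First use of Cauchy--Schwarz}

Take any splitting of $A$ into at most $3K$ blocks of consecutive elements, each of size at most $\lceil n/K\rceil$. Write $a\sim b$ if $a$ and $b$ lie in the same block. For $t>0$ put
\[
\rho(t)=\#\{(a,b): a\sim b,\ b-a=t\},\qquad\text{so that}\qquad \sum_{t>0}\rho(t)\le n^2/K.
\]
Partition both axes according to the blocks, and consider the chains
\[
C_s=\{(a,c)\in A\times A:c-a=s\}.
\]
We have $\sum_s|C_s|=n^2$ and $\sum_s|C_s|^2=\E(A)$. A close pair in one of these chains consists of points $(a,c)$ and $(b,d)$ with $a\sim b$, $c\sim d$ and $b-a=d-c>0$. There are $\sum_{t>0}\rho(t)^2$ such pairs in all. Summing Lemma \ref{chain} over $s$ gives
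\begin{equation}\label{first}
\E(A)\ll Kn^2+K\sum_{t>0}\rho(t)^2.
\end{equation}

This already gives \eqref{old}. Define the blocks by the common refinement of an even $K$-cut of $A$ and the partition from Lemma \ref{ratios} with $B=X=A$. A pair $a<b$ is determined by its difference and its ratio, so $\rho(t)\le4M^2n/K$. Hence $\E(A)\ll Kn^2+M^2n^3/K$, and we take $K=\lceil Mn^{1/2}\rceil$.

\subsection*{Step 2. Second use of Cauchy--Schwarz}

To prove \eqref{new} we choose the blocks differently. Apply Lemma \ref{ratios} with $B=AA$ and with $X$ from Pl\"unnecke's inequality, so that $|BX|^2/|X|\le M^4n$. Refine the resulting partition by even $K$-cuts of $AA$ and of $\{a^2:a\in A\}$. This gives at most $3K$ intervals $I_i$. The blocks are the nonempty sets $A_i=\{a\in A:a^2\in I_i\}$. Put
\[
W=\bigcup_i\{u/v: u,v\in A_iA_i,\ u>v\}.
\]
A product $ab$ lies between $a^2$ and $b^2$, so $A_iA_i\subseteq AA\cap I_i$. Therefore
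\begin{equation}\label{blocks}
|A_i|\le\lceil n/K\rceil\le 2n/K,\qquad |A_iA_i|\le 2Mn/K,\qquad |W|\le 4M^4n/K.
\end{equation}
Note that $b/a=(ab)/(aa)\in W$ whenever $a\sim b$ and $a<b$.

For $t>0$, the $\rho(t)$ points $(a,b/a)$ with $a\sim b$ and $b-a=t$ form a chain, because $b/a=1+t/a$. Partition the first axis according to the blocks, and the second by an even $K$-cut of $W$. A close pair in such a chain consists of points $(a,b/a)$ and $(c,d/c)$ for which $a,b,c,d$ all lie in one block and
\begin{equation}\label{quad}
b-a=d-c,\qquad 1<\frac dc<\frac ba,\qquad
\Bigl|W\cap\Bigl[\frac dc,\frac ba\Bigr)\Bigr|\le\frac{|W|}K.
\end{equation}
Let $N$ be the number of quadruples that lie in one block and satisfy \eqref{quad}. Summing Lemma \ref{chain} over $t$ gives $\sum_{t>0}\rho(t)^2\ll K(n^2/K+N)$. By \eqref{first},
\begin{equation}\label{second}
\E(A)\ll Kn^2+K^2N.
\end{equation}

\subsection*{Step 3. Counting the remaining quadruples}

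Let $a,b,c,d\in A_i$ satisfy \eqref{quad}. Put $T_i=A_iA_i/A_i$ and $e=bc/d\in T_i$. Since $b/e=d/c$, we have $a<e<b$.

If $z=pq/r\in T_i\cap(a,e]$, with $p,q,r\in A_i$, then $b/z=(br)/(pq)$ lies in $[d/c,b/a)$. It exceeds $1$, so it belongs to $W$. As $z\mapsto b/z$ is injective, \eqref{quad} gives
\[
|T_i\cap(a,e]|\le |W|/K.
\]
Thus $e$ is among the first $|W|/K$ elements of $T_i$ after $a$. In particular, \emph{once $a$ is fixed, there are at most $|W|/K$ possible values of $e$.}

Now fix both $a$ and $e$. The quadruple is determined by $(b,c)\in A_i\times A_i$. Substituting $d=bc/e$ into $b-a=d-c$ shows that $(b,c)$ lies on the curve \eqref{hyp}. By Lemma \ref{curve} with $B=A_i$, and then \eqref{blocks},
\[
N\ll\sum_i|A_i|\cdot\frac{|W|}K\cdot\Bigl(\frac{|A_iA_i|^2}{|A_i|}\Bigr)^{2/3}
=\frac{|W|}K\sum_i|A_i|^{1/3}|A_iA_i|^{4/3}
\ll M^{16/3}\Bigl(\frac nK\Bigr)^{8/3}.
\]
So \eqref{second} becomes
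\[
\E(A)\ll Kn^2+M^{16/3}n^{8/3}K^{-2/3}.
\]
Taking $K=\lceil M^{16/5}n^{2/5}\rceil$ proves \eqref{new}.

\subsection*{Signs}

Let $A\subset\R$ be arbitrary. The case $A=\{0\}$ is trivial. Otherwise put $A'=\{|a|:a\in A,\ a\ne0\}$. Then $n/3\le|A'|\le n$ and $|A'A'|\le|AA|\le3M|A'|$. The three sets $A'$, $-A'$ and $\{0\}$ cover $A$. Write $r_{U\pm V}(x)$ for the number of $(u,v)\in U\times V$ with $u\pm v=x$. For $U,V$ among these three sets, Cauchy--Schwarz gives
\[
\sum_x r_{U+V}(x)^2=\sum_x r_{U-U}(x)\,r_{V-V}(x)\le\sqrt{\E(U)\E(V)}\le\E(A').
\]
Since $r_{A+A}$ is at most the sum of the nine functions $r_{U+V}$, we get $\E(A)\le81\,\E(A')$. So \eqref{new} and \eqref{old} for $A$ follow from the same bounds for $A'$. This completes the proof of Theorem \ref{main}, and hence of Theorem A. \qed

\end{document}
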